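# Tortuous Invasion Paths and the Directed Percolation Depinning Model: Theory for $d\ge 2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the directed percolation depinning (DPD) model at its threshold in $(d+1)$ dimensions. Its dynamical exponent $z$ has been conjectured to equal the shortest-path exponent $d_{\min}$ of isotropic percolation. For $d\ge2$ this would make invasion slower than ballistic, but the only support has come from simulations and an analogy. We prove that, in every dimension $d\ge2$, a positive roughness exponent $\alpha$ implies $z>1$ and $\beta<\alpha$. The proof assumes no scaling relations or crossing estimates. It shows that a path running nearly straight loses height at a linear rate, so that a path which keeps its height must make detours on a positive fraction of all length scales. The positivity of $\alpha$, which simulations indicate, is assumed and not proved. We do not decide whether $z=d_{\min}$.

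## I. INTRODUCTION

An interface driven through quenched disorder is pinned below a threshold force and moves above it. At threshold, the pinned width in a sample of size $L$ scales as $L^\alpha$. The width of an initially flat interface grows as $t^\beta$, and a disturbance spreads a distance $r$ in a time

$$t\sim r^{z},\qquad z=\alpha/\beta. \tag{1.1}$$

The DPD model was introduced to describe imbibition [1,2]. Amaral *et al.* [3] studied it up to $(6+1)$ dimensions and drew two main conclusions. The first is that $\alpha$ stays positive in every dimension. Their simulations give $0.48(3)$, $0.38(4)$, $0.27(5)$ and $0.25(5)$ for $d=2,\dots,5$, and the Cayley tree solution points the same way [4]. The second, proposed also in Ref. [5], is

$$z=d_{\min}. \tag{1.2}$$

The argument for (1.2) is an analogy between invasion paths and shortest paths of isotropic percolation. Later simulations have put it in doubt: Mukerjee *et al.* [6] find $z=1.10(2)$ for $d=1$, where $d_{\min}=1$. Further estimates for $d=1,2$ are given in Ref. [7].

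The rigorous work concerns the statics. For the related model of Lipschitz percolation, a pinned phase exists in every dimension [8], and the height has an exponential tail throughout it [9]. Box-crossing estimates are known for critical directed percolation [10], which corresponds to $d=1$. We know of no proof that the critical dynamics is slower than ballistic for any $d\ge2$, even assuming the static picture.

Here we show that

$$\alpha>0\quad\Longrightarrow\quad z>1\ \text{ and }\ \beta<\alpha\qquad[d\ge2]. \tag{1.3}$$

The strategy is that of Aizenman and Burchard [11]: a curve with few straight runs is long. Their criterion does not apply directly, because an invasion path can run straight for any distance if it is allowed to sink. Damron and Tang [12] had to circumvent the same criterion, for a different reason, in critical first-passage percolation. We replace it by a balance of heights. The balance rests on rare local improvements of a path, in the spirit of van den Berg and Kesten [13].

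The paper is organized as follows. In Sec. II we define the model and state the result. In Sec. III we derive the static properties that we need. In Sec. IV we show that invasion along a narrow channel loses height, and in Sec. V we deduce (1.3). Section VI is a summary. Three estimates are proved in the appendices.

## II. THE DPD MODEL

### A. Description of the Model

Let $d\ge2$. A cell $(x,y)\in\mathbb Z^d\times\mathbb Z$ lies in *column* $x$ at *height* $y$. Cells are blocked independently with probability $p$. In one time step all unblocked neighbors of the wet region become wet, and then so does every cell under a wet cell. This is the parallel update used to define $z$ in Ref. [3].

A *path* is a sequence of nearest-neighbor cells in which every lateral or upward step enters an unblocked cell. Downward steps are always allowed. The *length* of a path is its number of lateral steps. A cell wet at time $t$ is joined to the initial wet region by a path of length at most $t$. Erasing loops, we take all paths to be self-avoiding.

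Unblocking a cell can only create paths, so two standard inequalities apply [14]. By the Harris inequality, increasing events or functions are positively correlated. By the BK inequality, the probability that several increasing events are realized on disjoint sets of cells is at most the product of their probabilities. The successive pieces of a path are realized on disjoint sets.

Let $h(x)$ be the final wet height in column $x$ when the half-space $y\le0$ is wet initially. The threshold $p_c\in(0,1)$ is the infimum of the $p$ for which $h(0)$ is almost surely finite. We work at $p=p_c$. Constants $c,C>0$ depend only on $d$ and, where it enters, on the number $a$ introduced below.

### B. Two Vertical Lengths

Let $\Lambda_n$ be the cube of columns $[-n,n]^d$. The *roughness* $w(n)$ is the least integer $k$ such that, with probability at least $1/2$, no path inside $\Lambda_n$ climbs from height $0$ to height $k$. After its last visit to height $0$, such a path uses only the rows $1,\dots,k$. Disjoint layers are independent, so

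$$P\big(\text{some path inside }\Lambda_n\text{ climbs from }0\text{ to }jw(n)\big)\le2^{-j}. \tag{2.1}$$

Up to one unit, $w(n)$ is the median of the maximal height of the pinned interface in the sample $\Lambda_n$. The mean width of that interface is therefore at most $Cw(n)$. In the scaling theory $w(n)\sim n^\alpha$.

A set of columns is *flooded* at level $y$ if all of them are wet at height $y$. For dyadic $n$ (a power of two), the *flooding depth* $u(n)$ is the least integer $k\ge1$ with the following property. With probability at least $1/2$, every cell of $\Lambda_n$ at height $0$ floods $\Lambda_n$ at level $-k$, using only unblocked cells of $\Lambda_n\times(-k,0]$. A layer of thickness $ju(n)$ then fails with probability at most $2^{-j}$.

More generally, let $S$ be a connected union of at most $m$ translates of $\Lambda_n$. Let $D$ be the depth needed to flood $S$ through its own cells, from the worst starting column in $S$ or from one specified column adjacent to $S$. Then

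$$P\big(D>t\,u(n)\big)\le C_me^{-t/C_m}. \tag{2.2}$$

To see this, stack $m$ pairs of layers. In one layer of each pair, require that a lateral step can be made into $S$ and between each two touching cubes. In the other, require that every cube can be flooded. In particular,

$$u(2n)\le Cu(n). \tag{2.3}$$

### C. Statement of the Result

Let $T_L$ be the least length of a path that starts at the origin, never goes below $y=0$, and reaches horizontal Euclidean distance $L$. If there is no such path, $T_L=\infty$.

*For every $d\ge2$ and $a>0$ there are $\delta,c>0$ and $\ell_0$ such that, whenever $\ell\ge\ell_0$ and $w(\ell)\ge\ell^a$,*

$$P\big(T_L<L\,\ell^{\delta}\big)\le e^{-c\sqrt L}\qquad[L\ge\ell^2]. \tag{2.4}$$

The hypothesis concerns a single scale and does not require that any exponent exist. In Sec. V D we translate (2.4) into (1.3).

## III. SCALING PROPERTIES AT THRESHOLD

### A. Two Consequences of Criticality

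A *leg* is a rule for passing from one wet cell to another further to the right. It uses only columns whose first coordinate exceeds that of the start and is at most that of the end. We require three properties:

- it is confined to a fixed finite set of columns;
- its outcome is almost surely determined by finitely many cells;
- its loss of height has an exponential tail, uniformly for $p$ near $p_c$.

The legs used below have these properties, because a finite set of columns contains fully unblocked rows at geometrically distributed depths.

The first consequence of criticality is that no leg has an upward drift:

$$E[\text{change of height along a leg}]\le0. \tag{3.1}$$

The second is that lateral crossings are not rare. There are constants $\eta,C>0$ such that, for every $n$,

$$P\big(\text{a path joins }\Lambda_n\text{ to }\partial\Lambda_{3n}\text{ within the heights }(-Cw(3n),0]\big)\ge\eta. \tag{3.2}$$

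Both are proved in Appendix A.

### B. Comparison of the Two Lengths

Consider the leg that enters a translate of $\Lambda_n$ from the left and ends as high as possible in a fixed column of its right face. Put $k=w(n)-1$, so that a climb of $k$ has probability greater than $1/2$.

By (2.2), with probability at least $1/4$ the leg can flood the cube at depth $Cu(n)$, climb by $k$ from that level, and flood the cube again with a further loss $Cu(n)$. Its mean loss is in any case at most $Cu(n)$. Hence (3.1) gives

$$w(n)\le Cu(n). \tag{3.3}$$

In Appendix B we deduce a partial converse from (3.2). For dyadic $K$ with $2\le K\le n$,

$$u(n)\le C(\log K)^2\,u(n/K)+C_K\,w(3n). \tag{3.4}$$

It matters that the first coefficient grows more slowly than any power of $K$.

### C. Record Scales and Ladders

Fix $a>0$. We call a dyadic $n$ a *record* if

$$u(m)\le(m/n)^{a/2}u(n)\qquad[m\le n,\ m\text{ dyadic}]. \tag{3.5}$$

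The quantity $\max_{m\le n}u(m)m^{-a/2}$ increases only at records, and by (2.3) only by a bounded factor each time. If $w(\ell)\ge\ell^a$, then by (3.3) it reaches $c\ell^{a/2}$ before $n$ exceeds $2\ell$. Therefore

$$\#\{\text{records}\le2\ell\}\ge c\log\ell-C. \tag{3.6}$$

This is the only use of the hypothesis on $w$.

Until Sec. V C we fix a large record $n$ and write $g=u(n)$. All constants are independent of $n$. By (2.1)–(2.3) and (3.3), in a connected union of boundedly many translates of $\Lambda_n$, *both the flooding depth and the largest climb have exponential tails on the scale $g$.*

Choose $K$ in (3.4) so that $C(\log K)^2K^{-a/2}\le1/2$. Then (3.5) gives $w(3n)\ge cg$. Since $g\ge n^{a/2}$ is large, we have

$$k\equiv w(3n)-1\ge cg. \tag{3.7}$$

Now take $m=n/K'$, with $K'$ a dyadic constant so large that $u(m)\le k/2$. Cover $\Lambda_{3n}$ by boundedly many small cubes $\zeta+\Lambda_m$. A climb of $k$ inside $\Lambda_{3n}$ has probability above $1/2$. So there are two small cubes, with centers $\zeta$ and $\zeta'$, such that a climb of $k$ from the first to the second has probability at least $c$.

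The reflection $x\mapsto\zeta+\zeta'-x$ gives an equally likely climb from the second to the first, inside $\Lambda_{9n}$. Alternate the two climbs, and after each one flood the small cube just reached. Each repetition gains at least $k/2$.

All these events are increasing. Adding a flooding of $\Lambda_{16n}$ at the start and at the end, the Harris inequality gives the following statement.

*For each integer $M$ there is $\pi(M)>0$ such that, with probability at least $\pi(M)$, a specified wet cell at height $y$ next to $\Lambda_{16n}$ floods that cube at level $y+Mg$, using only cells of the cube.*

We call this event a *ladder*. Ladders may be very rare, but their width does not depend on $M$.

## IV. INVASION ALONG A CHANNEL

### A. Definition

Put $b=32n+1$, the side of $\Lambda_{16n}$, and write $x=(x_1,x_\perp)$. A *channel* is a sequence of boxes of columns

$$Q_j=\{x:\ jb\le x_1<(j+1)b,\ |x_\perp-o_j|_\infty\le Ab\},\qquad j=0,1,\dots, \tag{4.1}$$

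with centers $o_j\in\mathbb Z^{d-1}$ satisfying $|o_{j+1}-o_j|_\infty\le2b$. The constant $A=A(d)\ge2$ is fixed in Sec. V A.

We invade the channel one box at a time. Let $\mathcal W_0$ consist of the cells of $Q_0$ with $y\le0$. Let $\mathcal W_j$ be the set of cells reachable inside $Q_{j-1}\cup Q_j$ from the part of $\mathcal W_{j-1}$ lying in $Q_{j-1}$. Let $Y_j$ be the greatest height of $\mathcal W_j$ in $Q_j$, and let $B_j\le Y_j$ be the greatest level at which $\mathcal W_j$ floods $Q_j$.

After stage $j$, the later boxes are unexamined, and every examined cell of $Q_j$ above $Y_j$ is blocked. Flooding $Q_j$ up to $Y_j$ and refreshing the cells above it can only help the invasion. This gives a *restart property*: given the first $j$ stages, $Y_{j+i}-Y_j$ is stochastically at most the variable $Y_i$ of the shifted channel in fresh disorder.

By the same comparison, the top of $\mathcal W_{j+1}$ exceeds $Y_j$ by an amount with an exponential tail on the scale $g$. In the other direction,

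$$Y_{j+1}\ge B_{j+1}\ge B_j-D_j, \tag{4.2}$$

where $D_j$ is a flooding depth in the fresh box $Q_{j+1}$ and has a tail of the same kind.

### B. The Highest Point and the Flooded Level

We first show that

$$E[Y_j-B_j]\le Cg\qquad[j\ge0]. \tag{4.3}$$

Condition on the first $j$ stages. For each integer $i$, let $D^{(i)}$ be the depth needed to flood $Q_{j+1}$ from its worst column at height $Y_j+ig$. By (2.2) and a union bound,

$$D^*=\sup_i\big(D^{(i)}-|i|g/2\big)$$

has mean at most $Cg$. Choosing $i=\lfloor(Y_{j+1}-Y_j)/g\rfloor$, we obtain

$$Y_{j+1}-B_{j+1}\le2g+D^*+\tfrac12|Y_{j+1}-Y_j|. \tag{4.4}$$

By (4.2),

$$|Y_{j+1}-Y_j|\le(Y_{j+1}-Y_j)_++(Y_j-B_j)+D_j .$$

Hence $E[Y_{j+1}-B_{j+1}]\le Cg+\frac12E[Y_j-B_j]$. Since $Y_0=B_0$, (4.3) follows.

### C. Loss of Height

If a channel could be followed at little cost, we could follow it until a ladder appeared beside it and so rise forever. This idea shows that *there is a constant $k_0$ such that, for every channel,*

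$$E\,Y_j\le-g\quad\text{for some }1\le j\le k_0. \tag{4.5}$$

Suppose that (4.5) fails for some channel. Then (4.3) gives $EB_j\ge-C_1g$ for all $j\le k_0$, where $C_1$ does not depend on $k_0$. Next to each $Q_j$, in the same range of $x_1$, place a translate $S_j$ of $\Lambda_{16n}$. This is possible because $d\ge2$.

Consider the following leg, which starts just to the left of $Q_0$.

1. Let $\mathcal C$ be the event that the starting cell floods $Q_0$ at depth $C_2g$, where $C_2$ is a constant integer such that $P(\mathcal C)\ge1/2$. If $\mathcal C$ fails, end as high as possible on the right face of $Q_0$.
2. If $\mathcal C$ holds, invade the channel from the flooded level. After each stage $j\ge1$, test whether $S_j$ contains a ladder starting from $Q_j$ at level $B_j$.
3. At the first success, climb the ladder and end on the right face of $S_j$. If there is none by stage $k_0$, end on the right face of $Q_{k_0}$ at level $B_{k_0}$.

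The cubes $S_j$ are disjoint from one another and from the channel. The tests are therefore independent of one another and of the channel, and each succeeds with probability at least $\pi(M)$. Given $M$, choose $k_0$ so that some test succeeds with probability at least $1/2$.

The final stage is independent of the channel, and $E[B_j\mid\mathcal C]\ge EB_j$ by the Harris inequality. The failure of $\mathcal C$ contributes a mean loss of at most $Cg$. The mean change of height is thus at least

$$P(\mathcal C)\,(M/2-C_1-C_2)\,g-Cg. \tag{4.6}$$

None of the constants depends on $M$. For a large constant $M$, (4.6) is positive, contradicting (3.1). This proves (4.5).

For $j\le k_0$, the variables $|Y_j|/g$ have uniformly exponential tails by Sec. IV A. Expanding to second order in a small constant $\theta>0$, we get $Ee^{\theta Y_j/g}\le e^{-\theta/2}$ for the index $j$ of (4.5), and $Ee^{\theta Y_j/g}\le2$ for every $j\le k_0$.

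Apply the restart property repeatedly, each time choosing the index supplied by (4.5) for the shifted channel. Allowing one more factor for the last box, we find

$$E\exp\!\big(\theta\,\mathrm{top}(\mathcal W_k)/g\big)\le Ce^{-ck}\qquad[k\ge1], \tag{4.7}$$

uniformly over channels.

## V. THE DYNAMICAL EXPONENT $z$

### A. Straight Steps

A *$\rho$-step* of a path runs until its horizontal Euclidean displacement first reaches $\rho$. Cutting a path into successive $\rho$-steps, we write $N_\rho$ for the number of complete ones. The length of the path is at least $\rho N_\rho$.

Let $R=Kn$, with $K$ a new large constant. Project an $R$-step onto the horizontal plane and draw the line through its endpoints. We call the step *straight* if it stays within distance $n$ of this line and never moves backward along it by more than $n$.

Tile space by *blocks* of horizontal side $n$ and height $g$. For a piece of path joining two blocks, let $\Delta$ be the difference of their vertical indices, final minus initial.

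Fix the two blocks joined by a straight step. By symmetry, suppose that the largest horizontal component of their separation is along $+x_1$. For large $K$, the coordinate $x_1$ never decreases by more than $3n<b$ along the step.

The step stays within $Cn$ of the segment joining the blocks. It therefore lies in a channel determined by the blocks, provided $A(d)$ is large enough. Position this channel with the starting block in the middle of $Q_0$, and measure heights from the top of that block.

After first entering $Q_j$, the step never returns to $Q_{j-2}$. By induction, its portion between the first entries into $Q_j$ and $Q_{j+1}$ lies in $\mathcal W_j$. Its endpoint thus lies in $\mathcal W_k$ for one of two values $k\ge cK$ determined by the blocks. By (4.7),

$$P(\text{a straight step joins the two blocks})\le\min\big(1,\,Ce^{-\theta\Delta-cK}\big). \tag{5.1}$$

Multiply by $e^{\theta\Delta/2}$ and sum over the final block. There are at most $CK^d$ horizontal positions, so for large $K$

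$$\sum_{\text{final blocks}}P(\text{straight step})\,e^{\theta\Delta/2}\le e^{-c_1K}. \tag{5.2}$$

An $n$-step, complete or not, is confined to a cube of side $Cn$, where climbs have exponential tails on the scale $g$. Taking $\theta$ small enough,

$$\sum_{\text{final blocks}}P(n\text{-step})\,e^{\theta\Delta/2}\le C_3, \tag{5.3}$$

with $C_3\ge1$ independent of $K$.

### B. Detours on One Scale

Consider a path from the origin that stays in $y\ge0$ and has $N=N_R$ complete $R$-steps. If the $i$th step is straight, put $m_i=0$. Otherwise cut it into $m_i$ successive $n$-steps, the last possibly incomplete. In that case $m_i\ge K/2$.

Suppose that $\sum_im_i\le c_2KN$, where $c_2\le1/4$. Then at least half of the steps are straight. There are at most $2^{N+c_2KN}$ such sequences $(m_i)$. The path does not lose height, so the increments $\Delta$ have a nonnegative sum.

By the BK inequality, (5.2) and (5.3), the probability that such a path exists is at most

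$$2^{N+c_2KN}\,C_3^{\,c_2KN}\,e^{-c_1KN/2}\le e^{-N}, \tag{5.4}$$

if we choose first $c_2$ small and then $K$ large.

Suppose instead that $\sum_im_i>c_2KN$. We inscribe a polygon in the projected path, treating each $R$-step as follows.

- A straight step contributes one edge, of length at least $R$.
- A nonstraight step with $m_i\le3K$ contributes at most three edges, through the points at which straightness fails. Their total length is at least $\min(\sqrt{R^2+4n^2},\,R+2n)\ge R+n/K$.
- A step with $m_i>3K$ contributes the chords of its $n$-steps. Their total length is at least $n(m_i-1)\ge R+nm_i/3$.

In every case the contribution is at least $R+nm_i/(3K^2)$. The polygon therefore has length

$$\Pi\ge(1+4\varepsilon)RN,\qquad\varepsilon\equiv\frac{c_2}{12K^2}, \tag{5.5}$$

and it has at most $2\Pi/n$ edges.

Each vertex lies within distance $\rho$ of the start of the $\rho$-step containing it, and each complete $\rho$-step has displacement less than $\rho+1$. Hence

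$$\Pi\le(\rho+1)N_\rho+4\rho\,\Pi/n .$$

Combining this with (5.5), we obtain

$$\rho N_\rho\ge(1+\varepsilon)\,RN_R\qquad[1/\varepsilon\le\rho\le\varepsilon n/4]. \tag{5.6}$$

Summing (5.4) over $N\ge N_0$ shows that, except with probability $2e^{-N_0}$, (5.6) holds for *every* path from the origin that stays in $y\ge0$ and has $N_R\ge N_0$.

### C. Detours on Many Scales

Let $w(\ell)\ge\ell^a$ with $\ell$ large. By (3.6) we can select $s\ge c\log\ell$ large records $n_1<\dots<n_s\le2\ell$ such that the scales $R_i=Kn_i$ satisfy

$$1/\varepsilon\le R_i\le\varepsilon n_{i+1}/4 .$$

A path reaching distance $L\ge\ell^2$ has $N_{R_i}\ge L/(4R_i)\ge\sqrt L/(8K)$ for every $i$. Except with probability $2se^{-\sqrt L/(8K)}$, we may therefore apply (5.6) at all the selected records at once. The length of the path is then at least

$$R_1N_{R_1}\ge(1+\varepsilon)^{s-1}R_sN_{R_s}\ge\tfrac14(1+\varepsilon)^{s-1}L\ge L\ell^\delta \tag{5.7}$$

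for a suitable $\delta>0$. This proves (2.4).

### D. Avalanches and the Flat Interface

Assume now that $\alpha>0$, in the sense that $w(\ell)\ge\ell^a$ for all large $\ell$. Taking $\ell=\lfloor\sqrt L\rfloor$ in (2.4) gives $T_L\ge L^{1+\delta'}$, with $\delta'=\delta/3$, except with probability $e^{-c\sqrt L}$.

Reference [3] measures $z$ on an avalanche started from one wet cell in a blocked floor. All its paths stay in $y\ge0$. Its horizontal radius at time $t$ therefore satisfies

$$r(t)\le Ct^{1/(1+\delta')}, \tag{5.8}$$

except with probability at most $e^{-t^c}$ for large $t$.

The bound survives conditioning on the avalanche being alive. Indeed, a climb of $w(n)-1$ inside $\Lambda_n$ has probability above $1/2$, and it leaves the floor for the last time from one of $(2n+1)^d$ cells. So a single-cell avalanche reaches that height with probability at least $cn^{-d}$. Its top rises by at most one row per time step, so it survives to time $t$ with probability at least $ct^{-d/a}$. This is far larger than $e^{-t^c}$. Comparing (5.8) with (1.1), we conclude that

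$$z\ge1+\delta'>1\qquad[d\ge2]. \tag{5.9}$$

For a flat initial interface, the height $h(0,t)\le t$ is attained by a path of length at most $t$ that leaves the floor within distance $t$ of the origin. Apply (2.4) to each possible starting cell. Except with probability $e^{-t^c}$, the path lies inside a cube $\Lambda_{L}$ with $L\le Ct^{1/(1+\delta')}$. By (2.1),

$$\big(E\,h(0,t)^2\big)^{1/2}\le C\,w\big(Ct^{1/(1+\delta')}\big). \tag{5.10}$$

This bounds both the mean height and the width. With $w(n)\sim n^\alpha$ it gives

$$\beta\le\frac{\alpha}{1+\delta'}<\alpha. \tag{5.11}$$

## VI. SUMMARY

We have shown that polynomial roughness of the critical DPD interface forces the invasion to be polynomially slower than ballistic, in every dimension $d\ge2$. The inequality $z>1$, which Ref. [3] obtained from an analogy with isotropic percolation, thus follows from that paper's static claim $\alpha>0$ alone.

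The mechanism also differs from the analogy. Straight paths always exist in the DPD model, but they sink. If they did not, rare ladders beside them would depin the interface below its threshold force.

The result has three limitations. We have not proved $\alpha>0$, so (5.9) and (5.11) are conditional on it. The constant $\delta$ is far too small to compare with measured exponents. Finally, the equality $z=d_{\min}$ for $d\ge2$ remains undecided.

## APPENDIX A: THE TWO CRITICALITY CONDITIONS

*Proof of (3.1).* Suppose a leg has positive mean at $p_c$. Couple different values of $p$ through uniform variables on the cells. The outcome of the leg is almost surely unchanged by a sufficiently small change of $p$, and its losses are uniformly integrable. By Fatou's lemma, the mean is still positive at some $p>p_c$.

Repeat the leg at this $p$. Successive legs use disjoint columns, so their outcomes are independent and identically distributed. By the law of large numbers, $\max_{\Lambda_N}h\ge cN$ with probability tending to one.

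On the other hand, $h(0)$ is almost surely finite at $p$. Fix $\epsilon>0$ and a bounded number of columns that are $\epsilon N$-dense in $\Lambda_N$. With probability tending to one, $h\le\epsilon N$ in all of them.

From any column of $\Lambda_N$, one of these is reached in at most $d\epsilon N$ lateral steps, each preceded by an independent geometric drop. Starting at height $C\epsilon N$, the arrival height exceeds $\epsilon N$ except with probability $e^{-c\epsilon N}$. A union bound over the starting column gives $\max_{\Lambda_N}h\le C\epsilon N$ with probability tending to one. For small $\epsilon$ this is a contradiction.

*Proof of (3.2).* We use a finite-size criterion of Hammersley's type [15]. Put $k=tw(3n)$ and tile space by translates of $\Lambda_n\times(-k,0]$.

Cut a path into pieces. A piece starting in this tile stops when it first reaches height $k$, height $-Bk$, or $\partial\Lambda_{3n}$. Pieces starting in other tiles are defined by translation. Give each piece the weight $e^\Delta$, where $\Delta$ is the change in the vertical index of the tile.

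An exit through the top has probability at most $2^{-t}$, by (2.1). An exit through the bottom has weight $e^{-B}$. Let $\eta'$ be the probability of an exit through the side. The sum of probability times weight over all exits and final tiles is at most

$$C\big(2^{-t}+e^{-B}+\eta'\big). \tag{A1}$$

Choose constants $t$, $B$ and $\eta$ so that (A1) is below $1/2$ whenever $\eta'<\eta$.

Suppose that $\eta'<\eta$. The sum involves finitely many cells, so it stays below $1/2$ at some $p<p_c$. Apply the BK inequality and sum over all sequences of tiles leading from $y\le0$ to the vicinity of $(0,y)$. This gives $P(h(0)\ge y)\le Ce^{-y/k}$ at that $p$, contradicting the definition of $p_c$.

Hence $\eta'\ge\eta$. A side exit stays in a layer of thickness $(B+1)k=Cw(3n)$, which proves (3.2).

## APPENDIX B: FLOODING A LARGE CUBE

We prove (3.4). For bounded $K$ it follows from (2.3), so let $K$ be large and put $m=n/K$. The small cubes $\zeta+\Lambda_m$, with centers $\zeta\in m\mathbb Z^d\cap\Lambda_{n-m}$, cover $\Lambda_n$. Let $H=Cw(3n)$ be the thickness in (3.2).

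*Crossings.* Let $r\le n$ be a positive multiple of $m$. Take the path in (3.2) and the center of a small cube containing its start. Stop the path when it first reaches sup-distance $r$ from that center.

A union bound over centers gives a vector $v\in m\mathbb Z^d$, with $|v|_\infty=r$, that has the following property. With probability at least $\pi_K=\eta(3K)^{-2d}$, a given layer of thickness $H$ contains a path inside $\Lambda_r$ from $\Lambda_m$ to $v+\Lambda_m$. The same holds for every image of $v$ under the lattice symmetries.

Suppose a small cube is flooded at level $y$. Any path starting in its columns below $y$ is then wet. Among the next $T$ layers of thickness $H$, one contains the required crossing, except with probability $(1-\pi_K)^T$.

A further layer of thickness $tu(m)$ floods the cube just reached, except with probability $2^{-t}$. One move therefore costs a depth $TH+tu(m)$. The unsuccessful attempts do not require any new flooding.

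*Routes.* Follow $v$ by its reflection in all coordinates except one in which $|v_i|=r$. This produces a jump $\pm2re_i$ in any chosen coordinate direction. The jump stays inside $\Lambda_n$ if it starts from a center $\zeta$ with $\zeta+\Lambda_{3r}\subset\Lambda_n$. Neighboring small cubes overlap, so we can also pass between them with one flooding.

Any center can be joined to the origin by at most $C\log K$ such moves. First take a bounded number of neighbor steps inward. Next, jump inward with $r$ comparable to the distance to $\partial\Lambda_n$. Each round of at most $d$ jumps multiplies that distance by at least $4/3$, until it exceeds $n/2$. A bounded number of further moves then reaches the origin. The reversed route is also allowed, since its jumps start further from the boundary.

*Total depth.* There are at most $(3K)^{2d}$ pairs of centers, each joined by at most $C\log K$ moves. Choose $t=C\log K$, and then $T=T(K)$, so that the initial floodings and all moves on all routes succeed together with probability at least $1/2$.

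On this event every cell of $\Lambda_n$ at height $0$ floods $\Lambda_n$ at depth

$$C\log K\,\big[\,tu(m)+TH\,\big],$$

which is (3.4).

## REFERENCES

[1] S. V. Buldyrev, A.-L. Barabási, F. Caserta, S. Havlin, H. E. Stanley, and T. Vicsek, Phys. Rev. A **45**, R8313 (1992).

[2] L.-H. Tang and H. Leschhorn, Phys. Rev. A **45**, R8309 (1992).

[3] L. A. N. Amaral, A.-L. Barabási, S. V. Buldyrev, S. T. Harrington, S. Havlin, R. Sadr-Lahijany, and H. E. Stanley, Phys. Rev. E **51**, 4655 (1995).

[4] S. V. Buldyrev *et al.*, Phys. Rev. E **52**, 373 (1995).

[5] S. Havlin, L. A. N. Amaral, S. V. Buldyrev, S. T. Harrington, and H. E. Stanley, Phys. Rev. Lett. **74**, 4205 (1995).

[6] G. Mukerjee, J. A. Bonachela, M. A. Muñoz, and K. J. Wiese, Phys. Rev. E **107**, 054136 (2023).

[7] *Exponents and front fluctuations in the quenched Kardar-Parisi-Zhang universality class of one- and two-dimensional interfaces*, arXiv:2512.15366.

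[8] N. Dirr, P. W. Dondl, G. R. Grimmett, A. E. Holroyd, and M. Scheutzow, *Lipschitz percolation*, arXiv:0911.3384.

[9] G. R. Grimmett and A. E. Holroyd, *Geometry of Lipschitz percolation*, arXiv:1007.3762.

[10] H. Duminil-Copin, V. Tassion, and A. Teixeira, *The box-crossing property for critical two-dimensional oriented percolation*, arXiv:1610.10018.

[11] M. Aizenman and A. Burchard, Duke Math. J. **99**, 419 (1999).

[12] M. Damron and P. Tang, *Superlinearity of geodesic length in 2D critical first-passage percolation*, arXiv:1610.02593.

[13] J. van den Berg and H. Kesten, Ann. Appl. Probab. **3**, 56 (1993).

[14] G. Grimmett, *Percolation*, 2nd ed. (Springer, Berlin, 1999), Chap. 2.

[15] J. M. Hammersley, Ann. Math. Statist. **28**, 790 (1957).
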